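\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nov}{\operatorname{Nov}}
\newcommand{\lev}{\operatorname{lev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the volumes of knots under epimorphisms of their groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does an epimorphism between knot groups force the source to have at least the volume of the target?
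Gromov's inequality answers this for maps of non-zero degree, but says nothing when the longitude is killed.
We give a positive answer, for every target and every degree, when the epimorphism is injective on the guts of a minimal genus Seifert surface.
The proof combines an inequality for Fuglede--Kadison determinants of Fox Jacobians with a virtual fibering theorem relative to the epimorphism.
The question remains open without the hypothesis on the guts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

For a knot $K\subset S^3$, we denote its exterior by $E(K)$, its group by $G(K)$, and its preferred longitude by $\lambda_K$.
The \emph{volume} $\vol(M)$ of a compact orientable irreducible $3$-manifold with toral boundary is the sum of the volumes of its hyperbolic JSJ pieces.
It is a constant multiple of the simplicial volume and is multiplicative under finite covers.
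We put $\vol(K)=\vol(E(K))$.

Simon asked whether an epimorphism $G(K)\twoheadrightarrow G(K')$ can increase the genus.
Boileau, Kitano and Nozaki~\cite{BKN} proved that it cannot when $K$ is an even symmetric union and $K'$ is its partial knot, and S\'anchez-Peralta~\cite{SP26} has since settled all cases.
The corresponding question for the volume is open.

\begin{problem}[{see \cite[Section~4]{SW08}}]
\label{prob:volume}
Let $\varphi\colon G(K)\twoheadrightarrow G(K')$ be an epimorphism.
Is $\vol(K)\geq \vol(K')$?
\end{problem}

The answer is yes if $\varphi$ is induced by a proper map of non-zero degree~\cite{Gro82}.
This covers the case where $K'$ is hyperbolic and $\varphi(\lambda_K)\neq 1$ (see \cite[Appendix~A]{BKN}).
If $\varphi(\lambda_K)=1$, as for even symmetric unions, then the relative fundamental class is lost and Gromov's argument does not apply.
Agol and Liu~\cite{AL12} bound $\vol(K')$ in terms of the presentation length of $G(K)$.
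In a related direction, Agol and Ren~\cite{AR26} use bounded cohomology to show that the volume is monotone under ribbon concordance of fibered knots.

In this paper we treat epimorphisms of arbitrary degree, under a condition on the part of $E(K)$ which fails to fiber.

\begin{definition}
\label{def:guts}
Let $\Sigma$ be a minimal genus Seifert surface of $K$.
Let $Q$ be $E(K)$ cut along $\Sigma$, and let $\Sigma_\pm\subset\partial Q$ be the two copies of $\Sigma$.
A \emph{product decomposition} is a decomposition $Q=P\cup Y$ into compact submanifolds such that $P=S\times[0,1]$ for a compact surface $S$ and
\[
P\cap\Sigma_-=S\times\{0\},\quad P\cap\Sigma_+=S\times\{1\},\quad P\cap Y=T\times[0,1],
\]
where $T\subset\partial S$ is a compact $1$-manifold.
When $P$ is maximal, $Y$ is the usual \emph{guts} of $\Sigma$ (see \cite{Ago08}).
We say that a homomorphism $\varphi$ defined on $G(K)$ is \emph{injective on the guts of $\Sigma$} if, for some product decomposition, it is injective on the image in $G(K)$ of the fundamental group of each component of $Y$.
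\end{definition}

Nothing is required of $\varphi$ on $\pi_1(\Sigma)$ or on the product part $P$.
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\varphi\colon G(K)\twoheadrightarrow G(K')$ be an epimorphism of knot groups which is injective on the guts of some minimal genus Seifert surface of $K$.
Then $\vol(K)\geq\vol(K')$.
\end{theorem}

The knot $K'$ is arbitrary, and $\varphi$ need not respect the peripheral structure.

\begin{corollary}
\label{cor:tori}
Problem~\ref{prob:volume} has a positive answer if the guts of some minimal genus Seifert surface of $K$ consist of solid tori whose cores are not killed by $\varphi$.
In particular, it has a positive answer if $K$ is fibered.
\end{corollary}

In Section~\ref{sec:examples} we apply Theorem~\ref{thm:main} to longitude-killing epimorphisms obtained by twisting the connected sum of a knot with its mirror image.
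These include examples in which neither knot is fibered and neither genus is detected by the Alexander polynomial.

The proof has two steps.
The first is an inequality for Fuglede--Kadison determinants over free groups.

\begin{theorem}
\label{thm:det}
Let $F$ be the free group on $x_1,\dots,x_m,y_1,\dots,y_r$, let $F'$ be the free group on $x_1,\dots,x_m$, and let $\pi\colon F\to F'$ be the retraction which kills every $y_j$.
For $w_1,\dots,w_l\in F$, let $A=(\partial w_a/\partial x_i)$ be the $l\times m$ matrix of Fox derivatives.
Then
\[
\det\nolimits_F(I+A^\ast A)\ \geq\ \det\nolimits_{F'}\bigl(I+\pi(A)^\ast\pi(A)\bigr).
\]
\end{theorem}

This inequality is special to Fox derivatives.
It comes from the fact that paths in a tree form a totally unimodular matrix.
It is in the spirit of the diamagnetic inequality for graph Laplacians, which can be read off from Forman's formula~\cite{For93}, and of Lyons's comparison theorems for tree entropy~\cite{Lyo10}.
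Through $L^2$-torsion, it gives the volume inequality for epimorphisms which respect a fibration.

The second step produces such a fibration.
Agol's criterion~\cite{Ago08} provides fibered finite covers of $E(K)$, but in general they are unrelated to $\varphi$.
We need both the cover and the fibration to come from $K'$.

\begin{theorem}
\label{thm:fiber}
Let $\varphi$ be as in Theorem~\ref{thm:main}, with $K'$ non-trivial.
Then there are a finite-index subgroup $H_1\leq G(K')$ and an epimorphism $\beta\colon H_1\to\Z$ such that the kernel of $\beta\circ\varphi\colon\varphi^{-1}(H_1)\to\Z$ is finitely generated.
\end{theorem}

We deduce this from the work of Kielak~\cite{Kie20} and Herrmann~\cite{Her23}.
Perturbing the class of a taut surface until its guts disappear is Agol's idea.

We do not solve Problem~\ref{prob:volume} in general.
Remark~\ref{rem:limit} shows that Theorem~\ref{thm:fiber} fails without its hypothesis, so the remaining cases need a further idea.

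%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$L^2$-torsion of fibered manifolds}
\label{sec:torsion}

We recall what is needed from \cite{Luc02}.
Let $\Gamma$ be a group and let $\operatorname{tr}_\Gamma$ be the trace on its von Neumann algebra.
For a positive invertible matrix $B$ over this algebra, the Fuglede--Kadison determinant is given by
\[
\log\det\nolimits_\Gamma B=\sum_i\operatorname{tr}_\Gamma(\log B)_{ii}.
\]
The determinant is multiplicative, and it does not change when $\Gamma$ is replaced by a larger group.

Let $F$ be free on $s_1,\dots,s_n$.
For $\Phi\in\operatorname{Aut}(F)$, we write
\[
J(\Phi)=\left(\frac{\partial\Phi(s_i)}{\partial s_j}\right)_{1\leq i,j\leq n}.
\]
The next formula is a combination of known results (compare \cite{Cla17,Den11}).

\begin{proposition}
\label{prop:height}
Let $M$ be a compact orientable irreducible $3$-manifold whose boundary is a non-empty union of incompressible tori.
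Suppose that $\pi_1(M)=F\rtimes_\Phi\Z$.
Then
\[
\frac{\vol(M)}{6\pi}=\lim_{k\to\infty}\frac1{2k}\log\det\nolimits_F\bigl(I+J(\Phi^k)^\ast J(\Phi^k)\bigr).
\]
\end{proposition}

\begin{proof}
Write $G=\pi_1(M)=\langle s_1,\dots,s_n,t\mid ts_it^{-1}=\Phi(s_i)\rangle$ and put $Z=t^{-1}J(\Phi)$.
By L\"uck and Schick~\cite{LS99}, the $L^2$-torsion of $M$ is $-\vol(M)/6\pi$.
It is computed by the Fox matrix of this presentation with the column of $t$ deleted \cite[Chapter~4]{Luc02}.
Thus $\vol(M)/6\pi=\log\det_G(I-Z)$.

Let $\nu$ be the Brown measure of $Z$, normalized to have mass $n$.
For $|\zeta|=1$, the trace-preserving automorphism which fixes $F$ and sends $t$ to $\bar\zeta t$ takes $Z$ to $\zeta Z$.
Hence $\nu$ is invariant under rotation, and Jensen's formula gives
\[
\log\det\nolimits_G(I-Z)=\int\log|1-z|\,d\nu(z)=\int\log^+|z|\,d\nu(z).
\]
By a theorem of Haagerup and Schultz~\cite[Theorem~8.1]{HS09}, the operators $((Z^k)^\ast Z^k)^{1/2k}$ converge strongly to a positive operator whose spectral measure is the image of $\nu$ under $z\mapsto|z|$.
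The functions $\frac1{2k}\log(1+s^{2k})$ converge uniformly to $\log^+s$ on $[0,\infty)$.
Therefore the last integral is the limit of $\frac1{2k}\log\det_G(I+(Z^k)^\ast Z^k)$.
Finally, the chain rule gives $Z^k=t^{-k}J(\Phi^k)$, so $(Z^k)^\ast Z^k=J(\Phi^k)^\ast J(\Phi^k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:det}}
\label{sec:det}

The Schreier graph of the $F$-set $F'$ is a tree with $r$ loops at every vertex.
We pass from it to the Cayley tree of $F$ by unwinding a few loops at a time, and we show that unwinding one loop does not decrease the determinant.

Let $X$ be a transitive right $F$-set.
A \emph{loop} of $X$ is a pair $\ell=(p,j)$ with $py_j=p$.
We call $X$ \emph{tree-like} if its Schreier graph becomes a tree when the edges corresponding to loops are deleted.
For $p\in X$ and $u\in F$, let $n_\ell(p,u)$ be the signed number of times that the path which starts at $p$ and reads $u$ runs through $\ell$.

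Fix a loop $\ell$ and a complex number $z$ with $|z|=1$.
The formula
\[
(R^z_uf)(p)=z^{n_\ell(p,u)}f(pu)
\]
defines a unitary representation of $F$ on $\ell^2(X)$.
We put
\[
A_z=R^z(A),\qquad \Omega_z=I+A_z^\ast A_z,\qquad V_z=\Omega_z-\Omega_1.
\]
The columns of $A_z$ are indexed by the edges labelled $x_1,\dots,x_m$, which we call \emph{$x$-edges}.
Its rows are indexed by pairs $(p,a)$.
By the definition of the Fox derivative, the row $(p,a)$ of $A_1$ records the signed number of times that the path from $p$ reading $w_a$ crosses each $x$-edge.

Only a bounded number of these paths run through $\ell$, and each edge lies on a bounded number of them.
Hence $V_z$ is supported on a finite block which is independent of $z$.
Moreover, there is a constant $C>1$, depending only on the words $w_a$, such that the spectrum of $\Omega_z$ lies in $[1,C]$ and the trace norm of $V_z$ is at most $C$.
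Below, $dz$ is the uniform probability measure on the unit circle.

\begin{claim}
\label{claim:loop}
If $X$ is tree-like, then for every loop $\ell$,
\[
\int\log\det(I+\Omega_1^{-1}V_z)\,dz\geq0.
\]
\end{claim}

We first derive the theorem from this claim.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\eta>0$.
Choose a real polynomial $g$ such that $|g(s)-\log s|\leq\eta$ and $|g'(s)-1/s|\leq\eta$ on $[1,C]$.
Write
\[
\sum_{i=1}^m g(I+A^\ast A)_{ii}=\sum_{u\in F}c(u)\,u\in\R F,
\]
which is a finite sum.
For a pointed $F$-set $(X,o)$, put
\[
\tau(X,o)=\sum_uc(u)\,\one[ou=o].
\]
Then $\tau(F,1)$ and $\tau(F',1)$ are within $m\eta$ of the logarithms of the two determinants in the theorem.

\smallskip
\emph{The effect of one loop.}
Let $\ell$ be a loop of a tree-like set $X$.
Since $\int z^n\,dz=\one[n=0]$, we have
\begin{align*}
D(X,\ell)&:=-\sum_{p\in X}\sum_uc(u)\,\one[pu=p]\,\one[n_\ell(p,u)\neq0]\\
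&\phantom{:}=\int\Tr\bigl(g(\Omega_z)-g(\Omega_1)\bigr)\,dz.
\end{align*}
Differentiating along the segment $\Omega_1+sV_z$, whose spectra stay in $[1,C]$, we obtain
\begin{align*}
\Tr\bigl(g(\Omega_z)-g(\Omega_1)\bigr)&=\int_0^1\Tr\bigl(g'(\Omega_1+sV_z)V_z\bigr)\,ds,\\
\log\det(I+\Omega_1^{-1}V_z)&=\int_0^1\Tr\bigl((\Omega_1+sV_z)^{-1}V_z\bigr)\,ds.
\end{align*}
The right-hand sides differ by at most $C\eta$.
Thus Claim~\ref{claim:loop} gives
\begin{equation}
\label{eq:gain}
D(X,\ell)\geq-C\eta.
\end{equation}

\smallskip
\emph{A random sequence of covers.}
For a set $L$ of loops of $X$, let $F(L)$ be the free group on $L$.
We define an action of $F$ on $X^L=F(L)\times X$ by
\[
(v,p)x_i=(v,px_i),\qquad
(v,p)y_j=
\begin{cases}
(v\ell,p)&\text{if }\ell=(p,j)\in L,\\
(v,py_j)&\text{otherwise.}
\end{cases}
\]
If $X$ is tree-like, then so is $X^L$.
Indeed, its loops are the lifts of the loops not in $L$, and the rest of its Schreier graph is the universal cover of a tree with the loops of $L$ attached.

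Fix $\delta\in(0,1)$ and let $(X_0,o_0)=(F',1)$.
Given $(X_n,o_n)$, form $L_n$ by choosing each loop of $X_n$ independently with probability $\delta$.
Put $X_{n+1}=X_n^{L_n}$ and $o_{n+1}=(1,o_n)$.
The random pointed $F$-sets so obtained have two properties.
\begin{enumerate}
\item[(a)] For each $u\in F$, the isomorphism classes of $(X_n,o_nu)$ and $(X_n,o_n)$ have the same law.
\item[(b)] For each $j$, the pair $(o_n,j)$ is a loop with probability $(1-\delta)^n$.
\end{enumerate}
Property (b) is clear.
Property (a) follows by induction, because the choice of $L_n$ ignores the base point and the deck group $F(L_n)$ identifies $(X_{n+1},(v,p))$ with $(X_{n+1},(1,p))$.

Suppose that $o_nu=o_n$.
Then $o_{n+1}u=(v,o_n)$, where $v\in F(L_n)$ records the chosen loops along the path reading $u$.
The probability that two distinct loops on this path are chosen is $O(\delta^2)$.
If exactly one loop $\ell$ on the path is chosen, then $v=\ell^{\,n_\ell(o_n,u)}$.
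If $o_nu\neq o_n$, then also $o_{n+1}u\neq o_{n+1}$.
Hence, writing $\tau_n=\EE\,\tau(X_n,o_n)$, we get
\[
\tau_{n+1}-\tau_n=-\delta\,\EE\sum_uc(u)\,\one[o_nu=o_n]\,\#\{\ell\mid n_\ell(o_n,u)\neq0\}+O(\delta^2).
\]
Here the implied constant depends on $g$ and the words $w_a$, but not on $n$ or $\delta$.

Count each loop at the first letter of $u$ which runs through it, and use (a) to move the base point to the vertex where that letter is read.
This mass transport turns the last formula into
\[
\tau_{n+1}-\tau_n=\delta\,\EE\sum_{j\,:\,o_ny_j=o_n}D\bigl(X_n,(o_n,j)\bigr)+O(\delta^2).
\]
By \eqref{eq:gain} and (b),
\[
\tau_{n+1}-\tau_n\geq-rC\eta\,\delta(1-\delta)^n-O(\delta^2).
\]

\smallskip
\emph{Passing to the limit.}
Fix $\theta>0$ and sum over $0\leq n<N=\lceil\theta/\delta\rceil$.
This gives
\[
\tau_N\geq\tau(F',1)-rC\eta-O\bigl((\theta+1)\delta\bigr).
\]
In a tree-like set, a non-trivial reduced word whose path meets no loop cannot give a closed path.
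Thus $\tau(X_N,o_N)=\tau(F,1)$ unless there is a loop at $o_Nv$ for some prefix $v$ of a word in the support of $c$.
By (a) and (b), this has probability $O(e^{-\theta})$.
Letting $\delta\to0$ and then $\theta\to\infty$, we conclude that
\[
\tau(F,1)\geq\tau(F',1)-rC\eta.
\]
Since $\eta$ is arbitrary and $C$ does not depend on it, the theorem follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:loop}]
Let $E$ be a finite set of $x$-edges which contains the support of all $V_z$, and let $\Omega_{z,E}$ be the compression of $\Omega_z$ to $\ell^2(E)$.
Then $\Omega_{z,E}=B(z)^\ast B(z)$, where $B(z)$ is the finite matrix obtained from $\binom{I}{A_z}$ by keeping the columns in $E$ and the rows which are not identically zero on them.
The entries of $B(z)$ lie in $\Z[z^{\pm1}]$.
Let $b_1(z),\dots,b_q(z)$ be its maximal minors.
The Cauchy--Binet formula gives
\[
\det\Omega_{z,E}=\sum_{k=1}^q|b_k(z)|^2.
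\]

We check that $b_k(1)\in\{0,\pm1\}$, which is the classical total unimodularity of network matrices (see \cite[Chapter~19]{Sch86}).
Delete the loops of the Schreier graph and contract all remaining edges outside $E$.
Since $X$ is tree-like, the result is a finite tree with edge set $E$, and each row of $B(1)$ sums a cochain along a path in this tree.
Write the cochain as the coboundary of a function on the vertices which vanishes at a fixed vertex.
This change of variables is invertible over $\Z$.
After it, each row has at most one entry $1$, at most one entry $-1$, and no other non-zero entry.
All minors of such a matrix are $0$ or $\pm1$.

It follows that $d=\det\Omega_{1,E}\geq1$ is the number of indices $k$ with $b_k(1)\neq0$.
We may assume that these are $1,\dots,d$.
For such $k$, the integer Laurent polynomial $b_k$ is non-zero, so $\int\log|b_k(z)|\,dz\geq0$ by Jensen's formula.
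The inequality between the arithmetic and geometric means now yields
\[
\int\log\det\Omega_{z,E}\,dz\ \geq\ \log d+\frac2d\sum_{k=1}^d\int\log|b_k(z)|\,dz\ \geq\ \log\det\Omega_{1,E}.
\]
In other words, $\int\log\det(I+\Omega_{1,E}^{-1}V_z)\,dz\geq0$.

Now let $E$ exhaust the $x$-edges.
For $f\in\ell^2(E)$, the vector $\Omega_{1,E}^{-1}f$ is the orthogonal projection of $\Omega_1^{-1}f$ to $\ell^2(E)$ for the inner product defined by $\Omega_1$.
So $\Omega_{1,E}^{-1}$ converges entrywise to $\Omega_1^{-1}$.
As $V_z$ is supported on a fixed finite block, the determinants converge uniformly in $z$ to $\det(I+\Omega_1^{-1}V_z)$.
This limit is continuous in $z$, and it is non-zero because $\Omega_z$ is invertible.
Hence the integrals of the logarithms converge as well.
\end{proof}

\begin{proposition}
\label{prop:fibered}
Let $M$ and $M'$ be compact orientable irreducible $3$-manifolds whose boundaries are non-empty unions of incompressible tori.
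Let $\varphi\colon\pi_1(M)\to\pi_1(M')$ and $\beta\colon\pi_1(M')\to\Z$ be epimorphisms.
If $\ker(\beta\circ\varphi)$ is finitely generated, then $\vol(M)\geq\vol(M')$.
\end{proposition}

\begin{proof}
Both $F=\ker(\beta\circ\varphi)$ and $F'=\ker\beta=\varphi(F)$ are finitely generated.
By Stallings' theorem~\cite{Sta62}, they are the groups of the fibers of fibrations of $M$ and $M'$ over the circle.
The fibers have boundary, so $F$ and $F'$ are free.
Choose $t\in\pi_1(M)$ with $\beta\varphi(t)=1$.
Let $\Phi$ and $\Psi$ be the automorphisms of $F$ and $F'$ given by conjugation by $t$ and $\varphi(t)$.
The restriction $\pi\colon F\twoheadrightarrow F'$ of $\varphi$ satisfies $\pi\Phi=\Psi\pi$.

By Nielsen reduction \cite[Proposition~I.2.12]{LyS77}, $F$ has a basis $x_1,\dots,x_m$, $y_1,\dots,y_r$ such that the $\pi(x_i)$ form a basis of $F'$ and $\pi(y_j)=1$.
Let $A_k$ consist of the first $m$ columns of $J(\Phi^k)$.
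The matrix $I+J(\Phi^k)^\ast J(\Phi^k)$ has $I+A_k^\ast A_k$ as a diagonal block.
Since the whole matrix is at least $I$, so is the Schur complement of this block.
Therefore, by Theorem~\ref{thm:det},
\begin{align*}
\det\nolimits_F\bigl(I+J(\Phi^k)^\ast J(\Phi^k)\bigr)
&\geq\det\nolimits_F(I+A_k^\ast A_k)\\
&\geq\det\nolimits_{F'}\bigl(I+\pi(A_k)^\ast\pi(A_k)\bigr).
\end{align*}
We have $\pi\Phi^k(x_i)=\Psi^k\pi(x_i)$ and $\pi\Phi^k(y_j)=1$.
Hence $\pi(A_k)$ is $J(\Psi^k)$ with $r$ zero rows added, and the last determinant is $\det_{F'}(I+J(\Psi^k)^\ast J(\Psi^k))$.
Proposition~\ref{prop:height}, applied to $M$ and to $M'$, finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:fiber}}
\label{sec:fiber}

For a homomorphism $\psi\colon\Gamma\to\R$, the \emph{Novikov ring} $\Nov(\Gamma,\psi)$ consists of the formal sums $\sum a_\gamma\gamma$ with $a_\gamma\in\Q$ which have only finitely many non-zero terms in each set $\{\psi\leq c\}$.
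We use the following results.
\begin{enumerate}
\item[(A)] Every knot group has a finite-index subgroup which is residually finite rationally solvable (RFRS).
This follows from work of Agol, Wise, Liu and Przytycki--Wise; see \cite{AFW15}.
\item[(B)] (Herrmann~\cite{Her23}.)
If $\Sigma$ is a minimal genus Seifert surface of a non-trivial knot, so that its complement $Q$ is a taut sutured manifold, then all $L^2$-Betti numbers of $(Q,\Sigma_+)$ and $(Q,\Sigma_-)$ vanish.
\item[(C)] (Kielak~\cite[Theorem~5.2]{Kie20}.)
Let $H_0$ be a finitely generated RFRS group and let $D$ be a finite free $L^2$-acyclic chain complex over $\Q H_0$.
Then there are a finite-index subgroup $H_1\leq H_0$ and a non-empty open set $U=-U\subset H^1(H_1;\R)$ such that $\Nov(H_1,\psi)\otimes_{\Q H_1}D$ is acyclic for all $\psi\in U$.
\item[(D)] (Sikorav; see \cite[Section~3]{Kie20}.)
Let $\Gamma$ be finitely generated and let $\chi\colon\Gamma\to\Z$ be non-zero.
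If $H_1(\Gamma;\Nov(\Gamma,\chi))$ and $H_1(\Gamma;\Nov(\Gamma,-\chi))$ vanish, then $\ker\chi$ is finitely generated.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Put $G=G(K)$ and $H=G(K')$.
As $K'$ is non-trivial, so is $K$.
The abelianization $\alpha\colon G\to\Z$ factors through $\varphi$.
Let $Q=P\cup Y$ be a product decomposition as in Definition~\ref{def:guts}, and let $L_i\leq G$ be the image of the fundamental group of the component $Y_i$ of $Y$.
Then $\alpha(L_i)=0$, and $\varphi$ is injective on $L_i$.

\smallskip
\emph{The choice of the cover.}
Let $D_i^\pm$ be the finite free $\Q L_i$-complex $C_\ast(Y_i,Y_i\cap\Sigma_\pm;\Q L_i)$.
The product $P$ deformation retracts onto $(S\times\{1\})\cup(T\times[0,1])$, and likewise with $0$ in place of $1$.
By excision, there are chain homotopy equivalences
\begin{equation}
\label{eq:guts}
C_\ast(Q,\Sigma_\pm;\Q G)\ \simeq\ \widehat D^\pm:=\bigoplus_i\Q G\otimes_{\Q L_i}D_i^\pm,
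\end{equation}
and they are induced from $\pi_1(Q)$.
Since $\Sigma$ is incompressible, $\pi_1(Q)$ injects into $G$.
Induction along an injective homomorphism does not change $L^2$-Betti numbers.
Thus (B) shows that each $D_i^\pm$ is $L^2$-acyclic over $L_i$.
Since $\varphi$ is injective on $L_i$, the complex
\[
D=\bigoplus_i\Q H\otimes_{\Q L_i}(D_i^+\oplus D_i^-)
\]
is $L^2$-acyclic over $H$, and hence over any finite-index subgroup.
By (A) and (C), there are a finite-index subgroup $H_1\leq H$ and a homomorphism $\psi\colon H_1\to\Z$ such that $D$ is acyclic over both $\Nov(H_1,\psi)$ and $\Nov(H_1,-\psi)$.
Put $G_1=\varphi^{-1}(H_1)$.
We also write $\psi$ for $\psi\circ\varphi\colon G_1\to\Z$.

\smallskip
\emph{An approximate contraction.}
We give the element $\gamma\otimes e$ of $\widehat D^+$ the \emph{level} $\alpha(\gamma)$, which is well-defined because $\alpha(L_i)=0$.

\begin{claim}
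\label{claim:contraction}
There is a $\Q G_1$-basis of $\widehat D^+$ with the following property.
For every $c>0$, there is a level-preserving $\Q G_1$-linear map $s'$ of degree one such that the matrix entries of $\partial s'+s'\partial-1$ are supported in $\{\psi\geq c\}$.
\end{claim}

The proof of the claim is given below.
Choose a cell structure on $E(K)$ in which $\Sigma$ is a subcomplex.
The cells of $E(K)$ correspond to the cells of $Q$ which are not in $\Sigma_+$.
Let $C_\ast$ be the rational cellular chain complex of the universal cover of $E(K)$.
The infinite cyclic cover is a chain of copies of $Q\setminus\Sigma_+$ indexed by $\Z$, and we let $\lev(e)$ be the index of the copy under the cell $e$.
For a suitable choice of the sign of $\alpha$, we have $\lev(\gamma e)=\alpha(\gamma)+\lev(e)$, and the differential of $C_\ast$ is
\[
\partial=\partial_0+\partial_1,
\]
where $\partial_0$ preserves the level and $\partial_1$ raises it by one.
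Moreover, $(C_\ast,\partial_0)$ is the complex $C_\ast(Q,\Sigma_+;\Q G)$.
Fix a $\Q G_1$-basis of $C_\ast$ consisting of cells.

By \eqref{eq:guts}, there are level-preserving chain maps $f\colon(C_\ast,\partial_0)\to\widehat D^+$ and $f'\colon\widehat D^+\to(C_\ast,\partial_0)$, and a level-preserving map $h$, such that $1-f'f=\partial_0h+h\partial_0$.
Take $s'$ from Claim~\ref{claim:contraction} and put $s=h+f's'f$.
Then
\[
\partial_0s+s\partial_0=1+W,\qquad W=f'(\partial s'+s'\partial-1)f.
\]
The map $W$ preserves the level.
The matrices of $f$ and $f'$ have finite support and do not depend on $c$.
So, if $c$ is large enough, the entries of $W$ are supported in $\{\psi\geq1\}$.

\smallskip
\emph{The fibered class.}
Let $\chi=N\alpha+\psi\colon G_1\to\Z$, where $N$ is a large integer.
For $\gamma\in G_1$ and a basis cell $e$, give $\gamma e$ the weight
\[
N\lev(\gamma e)+\psi(\gamma)=\chi(\gamma)+N\lev(e).
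\]
We have
\[
\partial s+s\partial=1+W+(\partial_1s+s\partial_1).
\]
The map $W$ raises the weight by at least one.
The map $\partial_1s+s\partial_1$ raises the level by one and changes $\psi$ by a bounded amount which is independent of $N$.
So it also raises the weight by at least one when $N$ is large.
The weight differs from $\chi$ by a bounded amount, so $\partial s+s\partial$ is invertible over $\Nov(G_1,\chi)$ by a geometric series.
A complex with an invertible null-homotopic endomorphism is acyclic.
Hence $H_1(G_1;\Nov(G_1,\chi))=0$.

The same argument with $\Sigma_-$, $-\alpha$ and $-\psi$ in place of $\Sigma_+$, $\alpha$ and $\psi$ shows that $H_1(G_1;\Nov(G_1,-\chi))=0$ for large $N$.
Also $\chi\neq0$ for large $N$, because $\alpha$ is non-zero on $G_1$.
By (D), the kernel of $\chi$ is finitely generated.
Both $\alpha$ and $\psi$ factor through $\varphi$, so $\chi$ is a non-zero multiple of $\beta\circ\varphi$ for an epimorphism $\beta\colon H_1\to\Z$.
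\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:contraction}]
As a complex over $\Q G_1$, the summand $\Q G\otimes_{\Q L_i}D_i^+$ splits according to the double cosets $G_1\gamma L_i$.
The piece corresponding to $\gamma$ is $\Q G_1\otimes_{\Q L}D'$, where
\[
L=G_1\cap\gamma L_i\gamma^{-1},\qquad D'=\gamma\otimes D_i^+.
\]
Here $D'$ is a finite free $\Q L$-complex, concentrated in a single level, and we fix a basis of it.
Since $\ker\varphi\leq G_1$, these double cosets correspond bijectively to the double cosets $H_1\varphi(\gamma)\varphi(L_i)$.
The map $\varphi$ identifies $L$ with $H_1\cap\varphi(\gamma L_i\gamma^{-1})$.
Thus $\Q H_1\otimes_{\Q L}D'$ is a direct summand of $D$.

It follows that $\Nov(H_1,\psi)\otimes_{\Q L}D'$ is a finite free acyclic complex, so it has a chain contraction.
Discarding all terms outside $L$ defines a map of $\Q L$-bimodules $\Nov(H_1,\psi)\to\Nov(L,\psi|_L)$ which sends $1$ to $1$.
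Applying it to the matrix entries gives a chain contraction of $D'$ over $\Nov(L,\psi|_L)$.
Now discard all terms on which $\psi$ exceeds a large constant.
This leaves a map $s'$ over $\Q L$ such that $\partial s'+s'\partial-1$ is supported in $\{\psi\geq c\}$.
We regard $L$ as a subgroup of $G_1$ again and induce $s'$ up to $\Q G_1$.
It preserves the level because $\alpha(L)=0$.
The direct sum of these maps over the finitely many pieces has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K'$ is non-trivial.
Take $H_1$ and $\beta$ from Theorem~\ref{thm:fiber}.
Let $M'\to E(K')$ and $M\to E(K)$ be the covers corresponding to $H_1$ and $\varphi^{-1}(H_1)$.
Since $\varphi$ is surjective, they have the same degree $d$, and $\varphi$ restricts to an epimorphism $\pi_1(M)\to\pi_1(M')$.
Proposition~\ref{prop:fibered} gives
\[
d\vol(K)=\vol(M)\geq\vol(M')=d\vol(K').\qedhere
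\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tori}]
The group $G(K')$ is torsion-free, so $\varphi$ is injective on the group of a solid torus as soon as it does not kill the core.
The guts of a fiber surface are empty.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted connected sums}
\label{sec:examples}

An even symmetric union is obtained from the connected sum of a knot with its mirror image by twisting along mirror-symmetric circles.
Here we twist along a mirror-symmetric circle which lies on a Seifert surface.

Let $J$ be a non-trivial knot with a minimal genus Seifert surface $\Sigma_J$.
Assume that $\Sigma_J$ contains a non-separating simple closed curve which is unknotted in $S^3$.
This holds, for example, for any Whitehead double of a non-trivial knot.
Put $K_0=J\sharp(-J^\ast)$ and $\Sigma=\Sigma_J\natural\Sigma_J^\ast$, both invariant under the reflection in the summing sphere.
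Let $c\subset\Sigma$ be the band sum of the unknotted curve with its mirror image along a symmetric band in $\Sigma$.
Then $c$ is unknotted.
Its surface framing is zero, since the reflection preserves $c$ and $\Sigma$ and reverses linking numbers.
For $n\in\Z$, let $K_n\subset S^3$ be the image of $K_0$ after $1/n$-surgery on $c$.

\begin{proposition}
\label{prop:twist}
For every $n$, there is an epimorphism $G(K_n)\twoheadrightarrow G(J)$ which kills the longitude, and $\vol(K_n)\geq\vol(J)$.
If $\deg\Delta_J(t)<2g(J)$, then $\deg\Delta_{K_n}(t)<2g(K_n)$.
\end{proposition}

\begin{proof}
Folding along the summing sphere gives an epimorphism $\varphi_0\colon G(K_0)\twoheadrightarrow G(J)$.
It restricts to an isomorphism on the group of each summand, and it kills both $\partial\Sigma$ and $c$.
The complement $Q$ of $\Sigma$ is the union of the complements $Q_J$ and $Q_J^\ast$ of $\Sigma_J$ and $\Sigma_J^\ast$ with a neighborhood of a product disk.
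This is a product decomposition with $Y=Q_J\sqcup Q_J^\ast$, and $\varphi_0$ is injective on the group of each component of $Y$.

The exterior $E(K_n)$ is obtained from $Q$ by changing the gluing $\Sigma_+\to\Sigma_-$ by a power of the Dehn twist along $c$.
Thus $K_n$ has a Seifert surface with the same taut complement $Q$, and this surface has minimal genus~\cite{Gab83}.
Since $\varphi_0(c)=1$, the Dehn twist does not change the restriction of $\varphi_0$ to $\pi_1(\Sigma)$.
Hence there is an epimorphism $\varphi_n\colon G(K_n)\twoheadrightarrow G(J)$ which agrees with $\varphi_0$ on $\pi_1(Q)$ and on the stable letter.
It kills the longitude, and Theorem~\ref{thm:main} applies to it.

For the last assertion, recall that the degree of the Alexander polynomial is twice the genus if and only if the complement of a minimal genus Seifert surface is a rational homology product.
If $Q_J$ is not such a product, then neither is $Q$.
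\end{proof}

\begin{remark}
\label{rem:limit}
If the conclusion of Theorem~\ref{thm:fiber} holds, then $\ker\varphi$ lies in the group of a fiber, so it is free.
This fails in general.
Let $J$ be a non-trivial knot with $\Delta_J(t)=1$, and let $\varphi\colon G(K'\sharp J)\to G(K')$ be the epimorphism which abelianizes $G(J)$.
Its kernel contains the commutator subgroup of $G(J)$, which is non-trivial and perfect.
This particular $\varphi$ has degree one, but composing with a folding map gives longitude-killing examples.
So Problem~\ref{prob:volume} cannot always be reduced to Proposition~\ref{prop:fibered} by passing to covers.
What Theorem~\ref{thm:main} shows is that a counterexample must kill a non-trivial element in the guts of every minimal genus Seifert surface of $K$.
\end{remark}

\begin{remark}
For an even symmetric union $K$ with partial knot $K_D$, one has $g(K)\geq2g(K_D)$ by \cite{BKN}.
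It is natural to ask whether $\vol(K)\geq2\vol(K')$ for every longitude-killing epimorphism.
Our argument does not give this factor $2$, even when $K$ is fibered.
\end{remark}

\end{document}
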